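\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Edge}{Edge}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\title{Swiss Cheese with Polynomial Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

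\begin{document}
\maketitle

\begin{abstract}
Friedgut and Regev proved that a set of vertices in a product graph which is $\eps$-far from independent spans at least a $\delta$ fraction of the edges, where $1/\delta$ is a tower of height $O(\log(1/\eps))$. We show that one can take $\delta=\eps^{C}$, for every base graph covered by their theorem. As a consequence, every sparse set is contained, up to measure $\eps$, in an independent set that depends on $\eps^{-O(1)}$ coordinates. For Kneser graphs $K(n,k)$ we obtain an explicit exponent for all $n\ge 2k+2$. When $k/n\to p\in(0,1/2)$ it tends to $\log(4p^2)/\log(4p(1-p))$, and this value is optimal. The proofs use entropy and a rank argument, and no regularity lemma.
\end{abstract}

\section{Introduction}

A removal lemma says that an object with few copies of a forbidden configuration is close to an object with none. The model is the triangle removal lemma of Ruzsa and Szemer\'edi~\cite{RS}, where no polynomial bound is possible and Fox's proof~\cite{Fox} gives a tower of logarithmic height. Friedgut and Regev~\cite{FR} adapted Fox's argument to prove a removal lemma in which the forbidden configuration is a single edge of a fixed host graph. Let $K_3^n$ be the graph on $\{0,1,2\}^n$ that joins two words when they disagree everywhere. For this graph their result reads as follows.

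\begin{thm}[Friedgut--Regev]
For every $\eps>0$ there is a $\delta>0$, with $1/\delta$ at most a tower of height $O(\log(1/\eps))$, such that for all $n$, a set spanning at most a $\delta$ fraction of the edges of $K_3^n$ becomes independent after deleting at most $\eps3^n$ of its vertices.
\end{thm}

Their theorem covers the powers of any reversible, irreducible, aperiodic Markov chain. They also transferred it to the Kneser graph $K(n,k)$, whose vertices are the $k$-subsets of $[n]$ and whose edges are the disjoint pairs, when $k/n$ is fixed and $n$ is large. They likened these graphs to Swiss cheese, since every sparse set essentially lies inside a hole.

We prove that the true dependence is polynomial. For every such chain one can take $\delta=\eps^C$, with $C$ depending only on the chain (Theorem~\ref{thm:main}). For Kneser graphs we give a separate and much shorter proof (Theorem~\ref{thm:kneser}). It applies whenever $n\ge2k+2$, and for $k/n\to p\in(0,1/2)$ it identifies the best possible exponent,
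\begin{equation}\label{eq:kappap}
\kappa(p)=\frac{\log(4p^2)}{\log(4p(1-p))}\;.
\end{equation}
For a general chain we do not determine the best exponent.

\paragraph{Juntas.}
The removal lemma was motivated by the theorems of Dinur, Friedgut and Regev~\cite{DFR} and of Dinur and Friedgut~\cite{DF}, which capture an independent set by a sparse set depending on few coordinates. Friedgut and Regev showed that this junta can be made independent, at the price of a tower-type number of coordinates. With our bound, polynomially many coordinates suffice (Corollary~\ref{cor:junta}).

\paragraph{Related work.}
To our knowledge the tower bound has not been improved before, for product graphs or for Kneser graphs with $k$ linear in $n$. Lifshitz~\cite{Lif} extended the Kneser removal lemma to expanded hypergraphs. Alekseev and Filmus~\cite{AF} reproved it as part of a general theorem on Boolean predicates, again with tower-type bounds. Das and Tran~\cite{DT} treat families whose size is close to that of a union of stars, and Haviv and Parnas~\cite{HP} give efficient tests for being intersecting when $k$ is small compared with $n$.

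Our theorem holds for pairs of sets and for arbitrary connected joint distributions. If the distribution has full support, this is the polynomial bound given by reverse hypercontractivity~\cite{MOS}. Another special case is the two-step same-set hitting problem of H\k{a}z\l{}a, Holenstein and Mossel~\cite{HHM}. They obtained a polynomial bound for symmetric distributions and a triply exponential one in general. Corollary~\ref{cor:hitting} gives a polynomial bound without symmetry.

Several ingredients come from elsewhere. Conditionally independent resampling is the basic step in the entropy approach to Sidorenko's conjecture~\cite{Sze}. Revealing a random endpoint in each coordinate is familiar from parallel repetition~\cite{Raz}. Decomposing a measure by a Gaussian observation is due to Eldan~\cite{Eld}, and we use it in the information-theoretic form of El Alaoui and Montanari~\cite{EM}. The saving of one dimension per coordinate in Section~\ref{sec:rank} is modeled on the bound for the Sperner capacity of the cyclic triangle~\cite{CFGLS,Blo}. The argument for Kneser graphs can be seen as a robust version of Bollob\'as's set-pairs inequality~\cite{Bol}.

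\paragraph{Structure of the paper.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:main} states the main theorem and outlines its proof. Section~\ref{sec:coupling} reduces it to an entropy inequality for couplings, and Section~\ref{sec:nearprod} reduces that inequality to couplings with nearly independent coordinates. Section~\ref{sec:predictor} constructs a random variable that predicts the bias of each coordinate. Section~\ref{sec:rank} contains the rank argument, and Section~\ref{sec:finish} completes the proof. Kneser graphs are treated in Section~\ref{sec:kneser}, which needs only Claim~\ref{clm:matching} and standard facts about entropy. Two elementary estimates are proved in the appendix.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:prelim}

Let $A$ be a reversible, irreducible, aperiodic Markov chain on a finite set $V$, with stationary measure $\mu$. Put $\nu(a,b)=\mu(a)A(a,b)$. For $f,g:V^n\to[0,1]$ write
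\[
\ip{f,Ag}=\E_{(X,Y)\sim\nu^n}[f(X)g(Y)]\;.
\]
Following~\cite{FR}, a set $U\subseteq V^n$ is \emph{independent} if $\ip{\one_U,A\one_U}=0$, and $g$ is \emph{$\eps$-far from independent} if $\E[g\one_{\overline U}]>\eps$ for every independent $U$. We use the same terms for any symmetric distribution on pairs in place of $\nu^n$.

The proof works in a more general setting. Let $V_1,V_2$ be finite sets, regarded as disjoint, and let $\nu$ be a distribution on $V_1\times V_2$ with support $E$ and marginals $\mu_1,\mu_2$. Call $\nu$ \emph{connected} if the bipartite graph $(V_1\cup V_2,E)$ is connected. The distribution coming from $A$ is connected, with $V_1,V_2$ two copies of $V$. From now on $\nu$ is a fixed connected distribution. Positive constants $c,C$, and implied constants, depend only on $\nu$ unless we say otherwise, and may change from line to line. Logarithms are natural, and $|\cdot|$ denotes the Euclidean norm of a vector.

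\paragraph{Divergence.}
We write $D(\cdot\|\cdot)$ for relative entropy and $I$ for mutual information. Let $(X,Y)$ have a law $\pi$ on $E^n$, and let $U,U'$ be lists of coordinates of $X$ and $Y$. Then $D(U)$ denotes the relative entropy of the law of $U$ under $\pi$ with respect to its law under $\nu^n$, and $D(U|U')=D(U,U')-D(U')\ge0$. For a further random variable $W$, we let $D(U|U',W)$ be the average of $D(U|U')$ over the conditional laws of $(X,Y)$ given $W$. We have
\begin{equation}\label{eq:cond}
D(U|U',U'')=D(U|U')+I(U;U''|U')
\end{equation}
if $U''=W$, and also if $U''$ is a list of coordinates that is independent of $U$ given $U'$ under $\nu^n$. Write $Y_{-i}$ for $Y$ with coordinate $i$ omitted. The chain rule and~\eqref{eq:cond} give
\begin{equation}\label{eq:chain}
\sum_iD(Y_i|X)\le D(Y|X)\le\sum_iD(Y_i|X)+\sum_iI(Y_i;Y_{-i}|X)\;.
\end{equation}
We use Pinsker's inequality $\|q-q'\|_1^2\le2D(q\|q')$ freely.

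Let $\Omega$ be the set of distributions on $E$. For $\omega\in\Omega$, with marginals $\omega_1,\omega_2$, and for $(X,Y)\sim\omega$, put
\[
d_1(\omega)=D(Y|X),\qquad d_2(\omega)=D(X|Y),\qquad d(\omega)=d_1(\omega)+d_2(\omega)\;.
\]
The next two lemmas are proved in the appendix. The second part of the first is a form of the hypercontractivity theorem of Ahlswede and G\'acs~\cite{AG}.

\begin{lemma}\label{lem:gap}
For $\omega\in\Omega$ we have $c|\omega-\nu|^2\le d(\omega)\le C|\omega-\nu|^2$. For every $n$ and every law on $E^n$ we have $D(X,Y)\le C\,(D(Y|X)+D(X|Y))$.
\end{lemma}

\begin{lemma}\label{lem:cont}
Let $r$ be a distribution of full support on a finite set, and let $\eps>0$. There is a $C_\eps$, depending on $r$ and $\eps$, such that $D(q\|r)\le(1+\eps)D(q'\|r)+C_\eps|q-q'|^2$ for all distributions $q,q'$.
\end{lemma}

\paragraph{Two quoted results.}
Let $\Phi$ be a random vector with finitely many values and let $N$ be an independent standard Gaussian vector. Guo, Shamai and Verd\'u~\cite{GSV} proved that the derivative in $s$ of $I(\Phi;\sqrt s\Phi+N)$ is half the minimum mean square error in estimating $\Phi$ from $\sqrt s\Phi+N$. This error is nonincreasing in $s$. Hence, for $\rho>0$ and $G=\Phi+\sqrt\rho N$,
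\begin{equation}\label{eq:immse}
\E\big|\Phi-\E[\Phi|G]\big|^2\le2\rho\,I(\Phi;G)\;.
\end{equation}
The following theorem is needed only for Corollary~\ref{cor:junta}.

\begin{theorem}[{\cite[Theorem 2.1]{FR}}, based on~\cite{DFR}]\label{thm:dfr}
There is a $c_A>0$ with the following property. If $0<\eps\le1/2$ and $f_1,f_2:V^n\to[0,1]$ satisfy $\ip{f_1,Af_2}\le\eps^{c_A}$, then there are $J\subseteq[n]$ with $|J|\le\eps^{-c_A}$ and $T_1,T_2\subseteq V^J$ such that $\ip{\one_{T_1},A\one_{T_2}}\le\eps$ and $\E[f_i(x)\one_{x_J\notin T_i}]\le\eps$ for $i=1,2$.
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main Theorem}\label{sec:main}

\begin{theorem}\label{thm:main}
For every reversible, irreducible, aperiodic chain $A$ there is a $C\ge1$ such that the following holds for all $n$ and all $\eps>0$. If $g:V^n\to[0,1]$ is $\eps$-far from independent, then $\ip{g,Ag}>\eps^C$.
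\end{theorem}

Apart from the value of $C$ this cannot be improved. Independent sets have measure at most $1/2$, so for $\eps\le1/3$ the constant function $3\eps$ is $\eps$-far from independent, and it spans weight $9\eps^2$. We will see in Section~\ref{sec:kneser} that $C$ has to depend on $A$.

\begin{cor}\label{cor:junta}
There is a $C'$, depending only on $A$, with the following property. If $0<\eps\le1/2$ and $g:V^n\to[0,1]$ satisfies $\ip{g,Ag}\le\eps^{C'}$, then there are $J\subseteq[n]$ with $|J|\le\eps^{-C'}$ and an independent set $T\subseteq V^J$ such that $\E[g(x)\one_{x_J\notin T}]\le\eps$.
\end{cor}

\begin{proof}
We argue as in~\cite{FR}. Let $\eps'=(\eps/3)^C\ge\eps^{3C}$ and $C'=3Cc_A$. Apply Theorem~\ref{thm:dfr} with $\eps'$ and $f_1=f_2=g$, and put $T'=T_1\cap T_2$. Then $\ip{\one_{T'},A\one_{T'}}\le\eps'$. By Theorem~\ref{thm:main}, some independent $T$ contains all of $T'$ except for measure $\eps/3$. The mass of $g$ outside $T$ is at most $2\eps'+\eps/3\le\eps$.
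\end{proof}

\subsection{Sketch of the proof}

A function that is $\eps$-far from independent carries a fractional matching of mass more than $\eps$. After normalization this is a random edge $(X,Y)$ whose endpoints have total divergence $K\le2\log(1/\eps)$. Among all random edges with the same two marginals, take the one of least divergence $\Delta$. The weight spanned by the function is at least $\eps^2e^{-\Delta}$, so we need to prove $\Delta=O(K)$. Suppose that $\Delta$ is much larger than $K$.

First, minimality forces the coordinates of $Y$ to be nearly independent given $X$, and vice versa, once we condition on part of the edge. So $\Delta$ is accounted for by biases in the individual coordinates. These biases may depend on $(X,Y)$ in a complicated way.

Second, the biases can be read off from either endpoint. We turn this into a random variable $W$ that predicts almost all of the bias, and that is almost a function of $X$ and almost a function of $Y$.

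Third, we limit how well such a $W$ can predict. In each coordinate we choose a kernel $t$ on $E$ according to $W$, and collect the score $\log(t/\nu)$. For suitable families of kernels the total score is at most about $\Delta/2$. The Cauchy--Schwarz inequality supplies kernels that reach $\Delta/2$, so any fixed improvement gives a contradiction.

An improvement is easy unless the law of the coordinate is balanced, in the sense that its two marginal densities agree along its edges. For example, the coordinate may be frozen to a single edge of $K_3$. In the balanced case we use matrices that factor through the functions of mean zero. Their rank is smaller by one, and that saving is the improvement.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Reducing to couplings}\label{sec:coupling}

Let $\sigma$ be a distribution on a product of two finite sets, with marginals $\sigma_1,\sigma_2$. For $[0,1]$-valued $f,g$, let $m(f,g)$ be the largest total mass of a nonnegative measure on the support of $\sigma$ whose marginals are at most $f\sigma_1$ and $g\sigma_2$.

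\begin{claim}\label{clm:matching}
\begin{enumerate}
\item If $\sigma$ is symmetric and $g$ is $\eps$-far from independent, then $m(g,g)>\eps$.
\item Let $c_1,c_2\ge1$. Suppose that for every distribution on the support of $\sigma$ there is a distribution $\pi$ with the same marginals $\pi_1,\pi_2$ such that $D(\pi\|\sigma)\le c_1D(\pi_1\|\sigma_1)+c_2D(\pi_2\|\sigma_2)$. Then $\E_\sigma[f(X)g(Y)]\ge m(f,g)^{c_1+c_2}$ for all $f,g$.
\end{enumerate}
\end{claim}

\begin{proof}
By the max-flow min-cut theorem, $m(g,g)=\E[g\one_{S_1}]+\E[g\one_{S_2}]$ for some $S_1,S_2$ such that every $(x,y)$ in the support has $x\in S_1$ or $y\in S_2$. The complement of $S_1\cup S_2$ is independent, which gives (1).

For (2), assume $m(f,g)=e^{-L}>0$. Normalize an optimal measure and let $\pi$ be given by the hypothesis. Write $D_j=D(\pi_j\|\sigma_j)$. Since $\pi_1\le e^Lf\sigma_1$, we have $D_1\le L+\E_\pi\log f\le L$, and similarly for $D_2$ and $g$. By Jensen's inequality,
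\begin{align*}
\log\E_\sigma[fg]&\ge\E_\pi\log f+\E_\pi\log g-D(\pi\|\sigma)\\
&\ge-2L-(c_1-1)D_1-(c_2-1)D_2\ge-(c_1+c_2)L\;.\qedhere
\end{align*}
\end{proof}

The bulk of the paper is the proof that $\nu^n$ satisfies this hypothesis with constants independent of $n$.

\begin{theorem}\label{thm:coupling}
For every connected $\nu$ there is a $C\ge1$ such that the following holds for all $n$. For every distribution on $E^n$ there is a distribution $\pi$ on $E^n$ with the same marginals $\pi_1,\pi_2$ such that
\[
D(\pi\|\nu^n)\le C\big(D(\pi_1\|\mu_1^n)+D(\pi_2\|\mu_2^n)\big)\;.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:coupling} and Claim~\ref{clm:matching} give $\ip{g,Ag}\ge m(g,g)^{2C}>\eps^{2C}$.
\end{proof}

\begin{cor}\label{cor:hitting}
Let $\nu$ be a connected distribution on $V\times V$ with equal marginals and with $\nu(a,a)>0$ for all $a$. Then $\E_{\nu^n}[f(X)f(Y)]\ge(\E f)^{C}$ for all $n$ and all $f:V^n\to[0,1]$.
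\end{cor}

\begin{proof}
A measure on the diagonal shows that $m(f,f)=\E f$. Apply Theorem~\ref{thm:coupling} and Claim~\ref{clm:matching}.
\end{proof}

For instance, let $S\subseteq\mathbb F_3^n$ have density $\alpha$, and let $x\in\mathbb F_3^n$ and $z\in\{0,1\}^n$ be uniform. Then $x$ and $x+z$ both lie in $S$ with probability at least $\alpha^C$. This is the basic example of~\cite{HHM}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Reducing to nearly independent coordinates}\label{sec:nearprod}

\begin{definition}
A distribution $\pi$ on $E^n$ is \emph{scaled} if $\pi(x,y)=u(x)v(y)\nu^n(x,y)$ for some positive functions $u,v$. For $(X,Y)\sim\pi$ we write
\[
\Delta=D(X,Y),\qquad K=D(X)+D(Y),\qquad
\Gamma=\sum_i\big(I(Y_i;Y_{-i}|X)+I(X_i;X_{-i}|Y)\big)\;.
\]
\end{definition}

The following proposition is proved in Sections~\ref{sec:predictor}--\ref{sec:finish}. Here we show that it implies Theorem~\ref{thm:coupling}.

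\begin{prop}\label{prop:key}
Every scaled distribution satisfies $\Delta\le C(K+\Gamma)$.
\end{prop}

Let $\pi$ be scaled and let $S\subseteq[n]$. With $x_{\overline S}$ and $y_S$ fixed, $\pi(x,y)$ is a function of $x_S$ times a function of $y_{\overline S}$. Thus, under both $\pi$ and $\nu^n$,
\begin{equation}\label{eq:ci}
X_S\text{ and }Y_{\overline S}\text{ are independent given }(X_{\overline S},Y_S)\;.
\end{equation}

\begin{claim}\label{clm:linear}
Let $S$ contain each coordinate independently with probability $s$, and put $\varphi(s)=\E_SD(Y_S|X)$. Then $\E_SD(X_{\overline S},Y_S)\le K$. Moreover, $\varphi'(1/3)\ge\Delta-3K$ and $\varphi'(2/3)\le\Delta+3K$.
\end{claim}

\begin{proof}
We have $\varphi'(s)=\sum_i\E_SD(Y_i|X,Y_{S\setminus i})$, which is nondecreasing in $s$ by~\eqref{eq:cond}. So $\varphi$ is convex. As $\varphi(0)=0$ and $\varphi(1)\le\Delta$, we get $\varphi(s)\le s\Delta$. In the same way $\E_SD(X_{\overline S}|Y)\le(1-s)\Delta$. By~\eqref{eq:ci},
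\[
\Delta+D(X_{\overline S},Y_S)=D(X,Y_S)+D(Y,X_{\overline S})=K+D(Y_S|X)+D(X_{\overline S}|Y)\;.
\]
Averaging over $S$ gives the first assertion, and also $\varphi(s)\ge s\Delta-K$. Convexity now yields $\varphi'(1/3)\ge3\varphi(1/3)\ge\Delta-3K$ and $\varphi'(2/3)\le3(\varphi(1)-\varphi(2/3))\le\Delta+3K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coupling}]
We may assume that the given distribution has full support on $E^n$. Otherwise mix it with a small multiple of $\nu^n$ and pass to a convergent subsequence. Let $\pi$ minimize $D(\pi\|\nu^n)$ subject to the marginals. Since $t\log t$ has derivative $-\infty$ at $0$, the minimizer has full support. Lagrange multipliers then show that it is scaled.

Split $[n]$ into $S_1,J,S_2$ by placing each coordinate independently and uniformly, and let $Z=(X_{S_1},Y_{S_2})$. Given the partition and $Z$, the law of $(X_J,Y_J)$ is a scaled distribution on $E^J$. Let $\Delta',K',\Gamma'$ be the averages of its three parameters.

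We have $D(X_J|Z)\le D(X_{S_1\cup J},Y_{S_2})$, and similarly for $Y_J$. So $K'\le2K$ by Claim~\ref{clm:linear}. For $i\in J$ and $J'\subseteq J\setminus i$, applying~\eqref{eq:ci} with $S=S_2$ gives
\[
D(Y_i|Z,X_J,Y_{J'})=D(Y_i|X,Y_{S_2\cup J'})\;.
\]
Taking $J'=\emptyset$ and $J'=J\setminus i$, and averaging over the partition, we obtain
\[
\E\sum_{i\in J}D(Y_i|Z,X_J)=\tfrac13\varphi'(\tfrac13),\qquad
\E\sum_{i\in J}D(Y_i|Z,X_J,Y_{J\setminus i})=\tfrac13\varphi'(\tfrac23)\;.
\]
The first identity and~\eqref{eq:chain} give $\Delta'\ge\Delta/3-K$. By~\eqref{eq:cond}, the difference of the two is the part of $\Gamma'$ that concerns $Y$, and this difference is at most $2K$. By symmetry $\Gamma'\le4K$. Applying Proposition~\ref{prop:key} to each conditional law and averaging, we get $\Delta/3-K\le6CK$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A common predictor}\label{sec:predictor}

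For a random variable $W$ defined jointly with $(X,Y)$, put
\[
\ell(W)=I(W;Y|X)+I(W;X|Y)\;.
\]
The next lemma is the only part of this section that is used later.

\begin{lemma}\label{lem:predictor}
For every $\eps>0$ there is a $C_\eps$, depending on $\nu$ and $\eps$, with the following property. For every scaled distribution there is a random variable $W$ with finitely many values such that
\begin{enumerate}
\item $\ell(W)\le\eps\Delta+C_\eps\Gamma$, and
\item both $\sum_iD(Y_i|X_i,W)$ and $\sum_iD(X_i|Y_i,W)$ are at least $(1-\eps)\Delta-K-C_\eps\Gamma$.
\end{enumerate}
\end{lemma}

We begin with one coordinate. A distribution $\omega$ of full support on $E$ defines a random walk $P_\omega$ on $V_1\cup V_2$, by $P_\omega(a,b)=\omega(b|a)$ and $P_\omega(b,a)=\omega(a|b)$. It is reversible with respect to $\bar\omega=(\omega_1+\omega_2)/2$.

Fix $0<\rho<1$ and put $\gamma=1-\rho^2$. For any Markov kernel $P$ on $V_1\cup V_2$, let $\chi_P(s,s')=\E\gamma^\tau$, where $\tau\in\{0,1,\dots,\infty\}$ is the time at which the $P$-walk from $s$ first visits $s'$. Let $\Phi(P,s)$ be the vector that has, for each vertex $s'$, the block
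\[
\Phi(P,s)[s']=\chi_P(s,s')\,\big(P(s',\cdot)-P_\nu(s',\cdot)\big)\;.
\]
The block $s'=s$ is exactly the bias of $P$ at $s$. The other blocks are there to make $\Phi$ change slowly along the walk.

\begin{claim}\label{clm:feature}
Let $P=P_\omega$ and let $P'$ be any Markov kernel on $V_1\cup V_2$. Then, with $C$ independent of $\rho$,
\begin{align}
\E_{(a,b)\sim\omega}|\Phi(P,a)-\Phi(P,b)|^2&\le C\rho^2d(\omega)\;,\label{eq:slow}\\
\E_{s\sim\bar\omega}|\Phi(P,s)-\Phi(P',s)|^2&\le C\rho^{-4}\E_{s\sim\bar\omega}\|P(s,\cdot)-P'(s,\cdot)\|_1^2\;.\label{eq:lip}
\end{align}
\end{claim}

\begin{proof}
It suffices to treat one block $s'$. Let $\chi=\chi_P(\cdot,s')$. Then $0\le\chi\le1$, $\chi(s')=1$, and $\chi=\gamma P\chi$ away from $s'$. The function $P\chi-\chi$ has mean zero under $\bar\omega$, so
\[
\E_\omega(\chi(a)-\chi(b))^2=2\ip{\chi,\chi-P\chi}_{\bar\omega}=2\ip{1-\chi,P\chi-\chi}_{\bar\omega}\le2(1-\gamma)\;.
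\]
Also $\|P(s',\cdot)-P_\nu(s',\cdot)\|_1^2\le C|\omega-\nu|^2\le Cd(\omega)$ by Lemma~\ref{lem:gap}. This proves~\eqref{eq:slow}.

Now let $F(s)=\Phi(P,s)[s']$ and $F'(s)=\Phi(P',s)[s']$. Put $e(s)=\|F(s)-F'(s)\|_1$ and $\delta(s)=\|P(s,\cdot)-P'(s,\cdot)\|_1$. We have $e(s')=\delta(s')$. Away from $s'$ we have $F=\gamma PF$ and $F'=\gamma P'F'$, and $\|F'\|_1\le2$ everywhere. Hence $e\le\gamma Pe+2\delta$ pointwise. Since $P$ is a contraction on $L^2(\bar\omega)$, it follows that $\|e\|_{L^2(\bar\omega)}\le2\rho^{-2}\|\delta\|_{L^2(\bar\omega)}$, which gives~\eqref{eq:lip}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:predictor}]
We may assume that $\Delta>0$ and $\eps<1$. The parameter $\rho$ will be chosen at the end. Put $\cE=\rho\Delta+\rho^{-5}\Gamma$.

\emph{Two nearby vectors.}
Let $\omega^i$ be the conditional law of $(X_i,Y_i)$ given $(X_{-i},Y_{-i})$, and let $P_i=P_{\omega^i}$. By~\eqref{eq:cond} and~\eqref{eq:chain},
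\begin{equation}\label{eq:sumd}
\sum_i\E\,d(\omega^i)\le2\Delta+\Gamma\;.
\end{equation}
Because $\pi$ is scaled, for $b\in V_2$ the row $P_i(b,\cdot)$ is proportional to $u(X_{-i},\cdot)\,\nu(\cdot,b)$. So it depends only on $X_{-i}$. Let $P_i^X$ be the kernel that keeps these rows and whose row at $a\in V_1$ is $\Law(Y_i\,|\,X_{-i},X_i=a)$. Then $P_i^X$ is a function of $X_{-i}$, and Pinsker's inequality gives
\[
\E\|P_i(X_i,\cdot)-P^X_i(X_i,\cdot)\|_1^2\le2I(Y_i;Y_{-i}|X)\;.
\]
Define $P_i^Y$ symmetrically, and put
\[
\Phi^X=\big(\Phi(P_i^X,X_i)\big)_{i\in[n]},\qquad\Phi^Y=\big(\Phi(P_i^Y,Y_i)\big)_{i\in[n]}\;.
\]
These are functions of $X$ and of $Y$ respectively. Condition on $(X_{-i},Y_{-i})$ and compare, in turn, $\Phi(P_i^X,X_i)$, $\Phi(P_i,X_i)$, $\Phi(P_i,Y_i)$ and $\Phi(P_i^Y,Y_i)$. Claim~\ref{clm:feature} and~\eqref{eq:sumd} give
\begin{equation}\label{eq:close}
\E|\Phi^X-\Phi^Y|^2\le C(\rho^2\Delta+\rho^{-4}\Gamma)=C\rho\cE\;.
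\end{equation}

\emph{Adding noise.}
Let $G=\Phi^X+\sqrt\rho N$, where $N$ is an independent standard Gaussian vector. Then $I(G;Y|X)=0$. We bound $I(G;X|Y)$ by comparing the law of $G$ given $(X,Y)$ with the Gaussian of the same covariance centered at $\Phi^Y$. This gives
\[
\ell(G)\le\frac{\E|\Phi^X-\Phi^Y|^2}{2\rho}\le C\cE\;.
\]
By~\eqref{eq:cond}, and by Lemma~\ref{lem:gap} applied to the conditional laws given $G$,
\[
I(\Phi^X;G)\le D(X,Y|G)\le C\big(D(Y|X,G)+D(X|Y,G)\big)\le C(2\Delta+\ell(G))\;.
\]
So~\eqref{eq:immse} yields $\E|\Phi^X-\E[\Phi^X|G]|^2\le C\cE$. Let $W$ be the bounded vector $\E[\Phi^X|G]$, rounded to a finite grid with squared error at most $\rho\Delta$. Using data processing and~\eqref{eq:close}, we obtain
\begin{equation}\label{eq:W}
\ell(W)\le C\cE,\qquad\E|\Phi^X-W|^2\le C\cE,\qquad\E|\Phi^Y-W|^2\le C\cE\;.
\end{equation}

\emph{Prediction.}
We treat $\sum_iD(X_i|Y_i,W)$. The other sum is handled in the same way, since~\eqref{eq:W} is symmetric. Put
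\[
q_i=\Law(X_i|Y),\qquad q_i'=\Law(X_i|Y,W),\qquad q_i''=\Law(X_i|Y_i,W)\;.
\]
The block of $\Phi^Y$ indexed by $(i,Y_i)$ is $q_i-P_\nu(Y_i,\cdot)$. So by~\eqref{eq:W} there are functions $\hat q_i$ of $(Y_i,W)$ with $\sum_i\E|q_i-\hat q_i|^2\le C\cE$. Next,
\[
\tfrac12\sum_i\E|q_i'-q_i|^2\le\sum_iI(X_i;W|Y)\le\sum_iI(X_i;W,X_{<i}|Y)\le\ell(W)+\Gamma\le C\cE\;.
\]
Since $q_i''=\E[q_i'\,|\,Y_i,W]$ is the best mean square approximation to $q_i'$ by a function of $(Y_i,W)$, we conclude that $\sum_i\E|q_i'-q_i''|^2\le C\cE$. Now apply Lemma~\ref{lem:cont} with $r=P_\nu(Y_i,\cdot)$. Together with~\eqref{eq:cond} and~\eqref{eq:chain} it gives
\[
\Delta-K-\Gamma\le\sum_iD(X_i|Y)\le\sum_iD(X_i|Y,W)\le(1+\eps/2)\sum_iD(X_i|Y_i,W)+C'_\eps\cE\;,
\]
where $C'_\eps$ does not depend on $\rho$. Taking $\rho$ small in terms of $\eps$ and $\nu$ proves both assertions.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
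\section{The rank argument}\label{sec:rank}

\begin{definition}\label{def:admissible}
A family $\cT$ of nonnegative functions on $V_1\times V_2$ is \emph{admissible} if it has a representation of the following kind. There are finitely many indices $z$, with weights $w_z>0$ and finite-dimensional Euclidean spaces $\cH_z,\cK_z$, such that $\sum_zw_z\dim\cH_z=1$. For each $t\in\cT$ there are linear maps $\alpha_z^t(a):\cH_z\to\cK_z$ and $\beta_z^t(b):\cK_z\to\cH_z$ with
\[
t(a,b)=\sum_zw_z\tr\big(\alpha^t_z(a)\beta^t_z(b)\big)\;.
\]
Finally, for all $t,t'\in\cT$ and all $F:V_1\times V_2\to\R$,
\begin{equation}\label{eq:contraction}
\sum_zw_z\Big\|\sum_{a,b}F(a,b)\,\alpha_z^t(a)\beta_z^{t'}(b)\Big\|_{\HS}^2\le\E_\nu F^2\;.
\end{equation}
\end{definition}

\begin{claim}\label{clm:rank}
Let $\cT$ be admissible. For $j$ in a finite set, let $\phi_j:V_1^n\to\R$, $\psi_j:V_2^n\to\R$, and $t_{j,1},\dots,t_{j,n}\in\cT$. Then
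\[
\sum_j\sum_{x,y}\phi_j(x)\psi_j(y)\prod_it_{j,i}(x_i,y_i)\le
\Big(\E_{\nu^n}\Big[\sum_j\phi_j(X)^2\sum_l\psi_l(Y)^2\Big]\Big)^{1/2}\;.
\]
In particular, $\sum_{a,b}t(a,b)\le1$ for every $t\in\cT$.
\end{claim}

\begin{proof}
For $\mathbf z=(z_1,\dots,z_n)$ put $w_{\mathbf z}=\prod_iw_{z_i}$, $\cH_{\mathbf z}=\bigotimes_i\cH_{z_i}$, and
\[
\alpha_{\mathbf z,j}=\sum_x\phi_j(x)\bigotimes_i\alpha_{z_i}^{t_{j,i}}(x_i),\qquad
\beta_{\mathbf z,l}=\sum_y\psi_l(y)\bigotimes_i\beta_{z_i}^{t_{l,i}}(y_i)\;.
\]
Condition~\eqref{eq:contraction} says that a certain linear map from $L^2(\nu)$ to a Euclidean space is well defined and is a contraction. A tensor product of contractions is a contraction. Hence, for all $j,l$,
\[
\sum_{\mathbf z}w_{\mathbf z}\|\alpha_{\mathbf z,j}\beta_{\mathbf z,l}\|_{\HS}^2\le\E_{\nu^n}[\phi_j(X)^2\psi_l(Y)^2]\;.
\]
The block matrix $M_{\mathbf z}=(\alpha_{\mathbf z,j}\beta_{\mathbf z,l})_{j,l}$ factors through $\cH_{\mathbf z}$. So its rank is at most $\dim\cH_{\mathbf z}$, and $\tr M_{\mathbf z}\le(\dim\cH_{\mathbf z})^{1/2}\|M_{\mathbf z}\|_{\HS}$. The left side of the claim equals $\sum_{\mathbf z}w_{\mathbf z}\tr M_{\mathbf z}$. Now apply Cauchy--Schwarz, using $\sum_{\mathbf z}w_{\mathbf z}\dim\cH_{\mathbf z}=1$. For the last assertion take $n=1$, a single $j$, and $\phi=\psi=1$.
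\end{proof}

\begin{lemma}\label{lem:upper}
Let $\{t_\omega:\omega\in\Omega\}$ be admissible, with $t_\omega>0$ on the support of $\omega$. Let $\pi$ be scaled and let $W$ take finitely many values. Write $\omega(W,i)$ for the conditional law of $(X_i,Y_i)$ given $W$. Then
\[
\sum_i\E\log\frac{t_{\omega(W,i)}(X_i,Y_i)}{\nu(X_i,Y_i)}\le\frac{\Delta+\ell(W)}2\;.
\]
\end{lemma}

\begin{proof}
Apply Claim~\ref{clm:rank} with $j$ ranging over the values of $W$, with $t_{j,i}=t_{\omega(j,i)}$, and with
\[
\phi_j(x)^2=u(x)\Pr[W=j\,|\,X=x],\qquad\psi_j(y)^2=v(y)\Pr[W=j\,|\,Y=y]\;,
\]
taking the nonnegative roots. The right side of the claim is $(\E_{\nu^n}uv)^{1/2}=1$. By Jensen's inequality,
\[
0\ge\E\log\frac{\phi_W(X)\,\psi_W(Y)\prod_it_{\omega(W,i)}(X_i,Y_i)}{\pi(X,Y)\Pr[W|X,Y]}\;.
\]
Since $\E\log(uv)=\E\log(\pi/\nu^n)=\Delta$, this expectation equals the left side of the lemma minus $\Delta/2+\ell(W)/2$.
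\end{proof}

We now construct two admissible families. For $\omega\in\Omega$ put $p=\omega_1/\mu_1$ and $q=\omega_2/\mu_2$, and define on $E$
\[
h(a,b)=\sqrt{\frac{\omega(b|a)}{\nu(b|a)}}\;,\qquad h'(a,b)=\sqrt{\frac{\omega(a|b)}{\nu(a|b)}}\;.
\]
We set $h(a,\cdot)=1$ if $\omega_1(a)=0$, and $h'(\cdot,b)=1$ if $\omega_2(b)=0$. Functions on $E$ are extended by zero to non-edges. Write $\E_a$ and $\ip{\cdot,\cdot}_a$ for expectation and inner product over $b\sim\nu(\cdot|a)$. Note that
\[
\E_ah^2=1,\qquad\E_\omega\log h=\tfrac12d_1(\omega),\qquad\E_\omega\log h'=\tfrac12d_2(\omega)\;.
\]
We measure how far $\omega$ is from being balanced by
\[
R(\omega)=\E_{(a,b)\sim\omega}(p(a)-q(b))^2\;.
\]

\subsection{A scalar family}

\begin{claim}\label{clm:scalar}
The functions $t_\omega=\nu\,(h+h')/2$ form an admissible family, and
\[
\E_\omega\log(t_\omega/\nu)\ge\tfrac14d(\omega)+c_0R(\omega)
\]
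for some constant $c_0>0$.
\end{claim}

\begin{proof}
Take one index for each vertex, with all spaces equal to $\R$. For $a\in V_1$ let $w_a=\mu_1(a)/2$, $\alpha_a(a')=\one_{a'=a}$ and $\beta_a(b)=\nu(b|a)h(a,b)$. For $b\in V_2$ let $w_b=\mu_2(b)/2$, $\alpha_b(a)=\nu(a|b)h'(a,b)$ and $\beta_b(b')=\one_{b'=b}$. The traces add up to $t_\omega$. By Cauchy--Schwarz, each of the two groups of indices contributes at most $\frac12\E_\nu F^2$ to~\eqref{eq:contraction}.

On the support of $\omega$ we have $h/h'=\sqrt{q/p}$, so
\[
\log\frac{h+h'}2=\frac12\log(hh')+\log\cosh\Big(\frac14\log\frac qp\Big)\;.
\]
The last term is at least $c\min\{1,\log^2(q/p)\}$. As $p$ and $q$ are bounded, this is at least $c_0(p-q)^2$.
\end{proof}

\subsection{A family that saves one dimension}

Let $L^2=L^2(\mu_1)$, and let $L_0^2$ be the subspace of functions of mean zero. Put $\delta_a=\one_a/\mu_1(a)\in L^2$, so that $\|\delta_a\|^2=1/\mu_1(a)$. Let $\cV$ be the space of maps $\zeta:E\to L^2$ such that
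\begin{equation}\label{eq:meanzero}
\sum_a\nu(a,b)\,\zeta(a,b)=0\qquad\text{for every }b\in V_2\;.
\end{equation}
For $\zeta\in\cV$ and $a\in V_1$, put $k_a(b)=\ip{\zeta(a,b),\delta_a}$. Let $G_a$ be the positive semidefinite operator on $L^2(\nu(\cdot|a))$ with $\ip{F,G_aF}_a=\|\E_a[F\zeta]\|^2$. For a small parameter $\theta$ put $r_a=1+\theta-\theta/\mu_1(a)$, and consider the quadratic equation in $\lambda$
\begin{equation}\label{eq:lambda}
\big\langle\lambda h-\theta k_a,\;(\mathrm{Id}-\theta G_a)^{-1}(\lambda h-\theta k_a)\big\rangle_a=r_a\;.
\end{equation}
At $\theta=0$ it reads $\lambda^2=1$. Restrict $\zeta$ to a bounded subset of $\cV$. Then for all small enough $|\theta|$ the equation has a unique root $\lambda_a$ near $1$. This root is smooth in $(\theta,h,\zeta)$, with uniformly bounded derivatives. Differentiating~\eqref{eq:lambda} at $\theta=0$ gives
\[
2\,\partial_\theta\lambda_a=1-\|\delta_a\|^2+2\ip{h,k_a}_a-\ip{h,G_ah}_a=1-\|\E_a[h\zeta]-\delta_a\|^2\;.
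\]
Therefore
\begin{equation}\label{eq:expansion}
S(\theta,\omega,\zeta):=\sum_a\omega_1(a)\log\lambda_a=\frac\theta2\big(1-\Lambda(\omega,\zeta)\big)+O(\theta^2)\;,
\end{equation}
where the implied constant depends also on the bound for $\zeta$, and
\[
\Lambda(\omega,\zeta)=\sum_a\omega_1(a)\,\|\E_a[h\zeta]-\delta_a\|^2\;.
\]
The function $\Lambda(\cdot,\zeta)$ is continuous on all of $\Omega$, because $\sqrt{\omega_1(a)}\,h(a,b)=\sqrt{\omega(a,b)/\nu(b|a)}$.

\begin{claim}\label{clm:matrix}
Fix a bounded subset of $\cV$ and a small enough $\theta>0$. As $\omega$ ranges over $\Omega$ and $\zeta$ over this subset, the functions $t(a,b)=\lambda_a\nu(a,b)h(a,b)$ form an admissible family. They satisfy
\[
\E_\omega\log(t/\nu)=\tfrac12d_1(\omega)+S(\theta,\omega,\zeta)\;.
\]
\end{claim}

\begin{proof}
The last formula is immediate. For each $a\in V_1$ take an index with $\cH_a=\cK_a=\R$ and
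\[
w_a=\mu_1(a)r_a,\qquad\alpha_a(a')=\one_{a'=a},\qquad\beta_a(b)=\nu(b|a)\,\frac{\lambda_ah(a,b)-\theta k_a(b)}{r_a}\;.
\]
Take one more index $\star$, with $w_\star=\theta$, $\cH_\star=L^2_0$ and $\cK_\star=L^2$. Let $\alpha_\star(a)$ be multiplication by $\one_a$. Let $\beta_\star(b)$ send $\xi\in L^2$ to the function $a\mapsto\nu(b|a)\ip{\zeta(a,b),\xi}$, which lies in $L_0^2$ by~\eqref{eq:meanzero}. The weighted dimensions add up to
\[
(1+\theta-\theta|V_1|)+\theta(|V_1|-1)=1\;.
\]
We have $\tr(\alpha_\star(a)\beta_\star(b))=\nu(a,b)k_a(b)$, so the weighted traces add up to $t$.

The maps $\alpha$ do not depend on $t$, so in~\eqref{eq:contraction} only the parameters of $t'$ appear. With these parameters, the left side of~\eqref{eq:contraction} is
\[
\sum_a\mu_1(a)\Big(\frac{\ip{\lambda_ah-\theta k_a,F}_a^2}{r_a}+\theta\ip{F,G_aF}_a\Big)\;,
\]
where $F$ stands for $F(a,\cdot)$. By~\eqref{eq:lambda} and Cauchy--Schwarz for the positive definite form $\mathrm{Id}-\theta G_a$, the first term in the bracket is at most $\ip{F,(\mathrm{Id}-\theta G_a)F}_a$. So the bracket is at most $\E_aF^2$, as required.
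\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Gaining in every coordinate}\label{sec:finish}

The first family gains when $\omega$ is unbalanced. We show that the second one covers the remaining cases.

\begin{lemma}\label{lem:local}
There are $c_1>0$ and admissible families $\{t_\omega\}$ and $\{t'_\omega\}$ such that, for every $\omega\in\Omega$,
\[
\E_\omega\log\frac{t_\omega}\nu+\E_\omega\log\frac{t'_\omega}\nu\ge\frac14d(\omega)+\frac12d_1(\omega)+c_1d(\omega)\;.
\]
\end{lemma}

We need a claim for balanced distributions, and another for distributions close to $\nu$. Both use the following observation. In $L^2(\nu)$, the orthogonal complement of the real functions satisfying~\eqref{eq:meanzero} consists of the functions of $b$.

\begin{claim}\label{clm:balanced}
If $\omega\ne\nu$ and $R(\omega)=0$, then $\Lambda(\omega,\zeta)=0$ for some $\zeta\in\cV$.
\end{claim}

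\begin{proof}
Consider the map that sends a real function $\zeta$ satisfying~\eqref{eq:meanzero} to the vector $(\E_a[h\zeta])_a$, indexed by the support of $\omega_1$. It suffices to show that this map is onto, since we can then apply it to each coordinate of $L^2$.

Suppose it is not onto. Then there are a nonzero $f:V_1\to\R$, vanishing outside the support of $\omega_1$, and a function $g:V_2\to\R$, such that
\[
f(a)h(a,b)=g(b)\qquad\text{on }E\;.
\]
Let $U_1$ and $U_2$ be the supports of $f$ and $g$. If $b\in U_2$, then every neighbor $a$ of $b$ lies in $U_1$ and has $\omega(a,b)>0$. If $a\in U_1$ and $\omega(a,b)>0$, then $b\in U_2$. Since $p(a)=q(b)$ on the support of $\omega$, it follows that
\[
\mu_1(U_1)=\E_\omega[\one_{U_1}(a)/p(a)]=\E_\omega[\one_{U_2}(b)/q(b)]=\mu_2(U_2)=\nu(U_1\times U_2)\;.
\]
So no edge leaves $U_1\cup U_2$, and by connectivity this set contains every vertex. Thus $\omega$ has full support, and connectivity gives $p=q=1$. Now $\omega$ and $\nu$ have the same marginals, and $\omega/\nu=g(b)^2/f(a)^2$. Hence
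\[
D(\omega\|\nu)+D(\nu\|\omega)=\sum_{a,b}(\omega-\nu)\log(\omega/\nu)=0\;,
\]
contradicting $\omega\ne\nu$.
\end{proof}

\begin{claim}\label{clm:near}
There are an open neighborhood $\mathcal N$ of $\nu$ in $\Omega$, a bounded map $\omega\mapsto\zeta_\omega\in\cV$ on $\mathcal N$, and a constant $B$, such that for all small enough $\theta>0$ and all $\omega\in\mathcal N$,
\[
S(\theta,\omega,\zeta_\omega)+\frac{\theta B}2R(\omega)\ge\frac\theta4\Big\|\frac\omega\nu-1\Big\|_{L^2(\nu)}^2\;.
\]
\end{claim}

\begin{proof}
\emph{The case $\omega=\nu$.}
On real functions satisfying~\eqref{eq:meanzero}, the map $\zeta\mapsto(a\mapsto\E_a\zeta)$ has image $L_0^2$. Indeed, a function of $a$ that is orthogonal to the image agrees on $E$ with a function of $b$, and so is constant. The map $a\mapsto\delta_a-\one$ takes values in $L_0^2$ and has mean zero. Hence there is a $\zeta_0\in\cV$, with values in $L_0^2$, such that $\E_a\zeta_0=\delta_a-\one$ for all $a$.

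For $\omega=\nu$ and $\zeta=\zeta_0$ we have $h=1$, $G_a1=k_a$ and $\E_ak_a=1/\mu_1(a)-1$. At $\lambda=1$ the left side of~\eqref{eq:lambda} is therefore $\ip{1-\theta k_a,1}_a=r_a$. So
\begin{equation}\label{eq:tight}
S(\theta,\nu,\zeta_0)=0\qquad\text{for all small }\theta\;.
\end{equation}

\emph{The term of first order in $\theta$.}
Write $\eta=\omega/\nu-1$, and measure real functions on $E$ in the norm of $L^2(\nu)$. Let $\mathcal C$ be the space of functions on $E$ whose conditional expectations given $a$ and given $b$ both vanish. Let $\eta^\circ$ be the orthogonal projection of $\eta$ onto $\mathcal C$. For a constant $M$ to be chosen, put
\[
\zeta_\omega(a,b)=\zeta_0(a,b)+M\eta^\circ(a,b)\,\one\;.
\]
Then $\zeta_\omega\in\cV$. Since $\zeta_0$ takes values orthogonal to $\one$,
\[
\|\E_a[h\zeta_\omega]-\delta_a\|^2=\big(1-M\E_a[(h-1)\eta^\circ]\big)^2+\|\E_a[(h-1)\zeta_0]\|^2\;.
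\]
We have $h-1=\frac12(\eta-\E_a\eta)+O(\|\eta\|^2)$. It follows that
\[
1-\Lambda(\omega,\zeta_\omega)\ge M\|\eta^\circ\|^2-C_2\|\eta\|^2-O_M(\|\eta\|^3)\;,
\]
with $C_2$ independent of $M$.

Next, $R(\omega)=\|\E_\nu[\eta|a]-\E_\nu[\eta|b]\|^2+O(\|\eta\|^3)$. On functions $\eta$ of mean zero, the linear map inside this norm has kernel $\mathcal C$, by connectivity. So $R(\omega)\ge c_2\|\eta-\eta^\circ\|^2-O(\|\eta\|^3)$ for some $c_2>0$. Take $M=C_2+2$ and $B=M/c_2$. On a small enough neighborhood $\mathcal N$, whose closure consists of distributions of full support, we obtain
\begin{equation}\label{eq:firstorder}
1-\Lambda(\omega,\zeta_\omega)+BR(\omega)\ge\|\eta\|^2\;.
\end{equation}

\emph{The remainder.}
The function $\tilde S(\theta,\omega)=S(\theta,\omega,\zeta_\omega)$ is smooth for small $|\theta|$ and $\omega$ in the closure of $\mathcal N$. For small $\theta>0$, the kernel $t$ of Claim~\ref{clm:matrix} has total mass at most $1$, by Claim~\ref{clm:rank}. So Jensen's inequality gives
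\[
\tilde S(\theta,\omega)\le\E_\omega\log(t/\nu)\le D(\omega\|\nu)\le\|\eta\|^2\;.
\]
Together with~\eqref{eq:tight}, this shows that $\tilde S(\theta,\cdot)$ and its gradient vanish at $\nu$ for all small $\theta>0$. The same is then true of $\partial_\theta^2\tilde S(\theta,\cdot)$, and so $|\partial_\theta^2\tilde S|\le C\|\eta\|^2$. Thus on $\mathcal N$ the error term in~\eqref{eq:expansion} is $O(\theta^2\|\eta\|^2)$. The claim now follows from~\eqref{eq:firstorder}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
For each $\omega\notin\mathcal N$ there are $\zeta\in\cV$ and $B'\ge0$ with
\begin{equation}\label{eq:far}
1-\Lambda(\omega,\zeta)+B'R(\omega)>1/2\;.
\end{equation}
If $R(\omega)>0$, take $\zeta=0$ and $B'$ large. If $R(\omega)=0$, use Claim~\ref{clm:balanced}. For fixed $\zeta$ and $B'$, condition~\eqref{eq:far} is open in $\omega$. As $\Omega\setminus\mathcal N$ is compact, finitely many $\zeta$ and a single $B'\ge B$ suffice. For $\omega\notin\mathcal N$ let $\zeta_\omega$ be one of these finitely many maps that satisfies~\eqref{eq:far}. The map $\omega\mapsto\zeta_\omega$ is now defined and bounded on all of $\Omega$.

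Fix $\theta>0$ so small that $\theta B'/2\le c_0$, that Claims~\ref{clm:matrix} and~\ref{clm:near} apply, and that the error term in~\eqref{eq:expansion} is at most $\theta/8$ in absolute value. Then $S(\theta,\omega,\zeta_\omega)+c_0R(\omega)$ is at least $\theta/8$ outside $\mathcal N$, and at least $\frac\theta4\|\omega/\nu-1\|^2$ inside $\mathcal N$. By Lemma~\ref{lem:gap} it is at least $c_1d(\omega)$ everywhere, for some $c_1>0$. Take $t_\omega$ from Claim~\ref{clm:scalar}, and $t'_\omega$ from Claim~\ref{clm:matrix} with $\zeta=\zeta_\omega$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Choose $\eps>0$ with $(1+2c_1)(1-\eps)>1+\eps$, and let $W$ be given by Lemma~\ref{lem:predictor}. Note that $\E\,d_1(\omega(W,i))=D(Y_i|X_i,W)$ and $\E\,d_2(\omega(W,i))=D(X_i|Y_i,W)$. Apply Lemma~\ref{lem:upper} to both families of Lemma~\ref{lem:local} and add the results. This gives
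\[
\Big(\frac34+c_1\Big)\sum_iD(Y_i|X_i,W)+\Big(\frac14+c_1\Big)\sum_iD(X_i|Y_i,W)\le\Delta+\ell(W)\;.
\]
By Lemma~\ref{lem:predictor},
\[
(1+2c_1)\big((1-\eps)\Delta-K-C_\eps\Gamma\big)\le(1+\eps)\Delta+C_\eps\Gamma\;.
\]
Rearranging gives $\Delta\le C(K+\Gamma)$.
\end{proof}

This completes the proofs of Theorems~\ref{thm:coupling} and~\ref{thm:main}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The optimal exponent for Kneser graphs}\label{sec:kneser}

Friedgut and Regev pass from a biased cube to the Kneser graph without changing $\delta$ or the size of the junta~\cite[Theorem 7.2]{FR}. So Corollary~\ref{cor:junta} makes both of these polynomial in their theorem. For the removal statement itself we can do better by working directly on the Kneser graph.

For $f:\binom{[n]}k\to[0,1]$ let $\Edge(f)=\E[f(X)f(Y)]$, where $(X,Y)$ is a uniformly random ordered pair of disjoint $k$-sets. The independent sets are now the intersecting families. Let $H_j=1+\frac12+\dots+\frac1j$, and put
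\[
\kappa(n,k)=1+\frac{H_{n-k}-H_k}{H_{\lfloor n/2\rfloor}+H_{\lceil n/2\rceil}-H_k-H_{n-k}}\;.
\]

\begin{theorem}\label{thm:kneser}
Let $k\ge1$, $n\ge2k+2$ and $\eps>0$. If $f:\binom{[n]}k\to[0,1]$ is $\eps$-far from intersecting, then
\[
\Edge(f)>\eps^{\kappa(n,k)}\;.
\]
The exponent has the following properties.
\begin{enumerate}
\item $\kappa(n,k)\le6n/(n-2k)$, and $\kappa(n,k)\to2$ as $k/n\to0$.
\item If $n\to\infty$ and $k/n\to p\in(0,1/2)$, then $\kappa(n,k)$ tends to the number $\kappa(p)$ of~\eqref{eq:kappap}.
\item This limit is optimal. For every $\kappa'<\kappa(p)$ there are arbitrarily small $\eps>0$ such that, for all large $n$ in such a sequence, some family $\mathcal F$ is $\eps$-far from intersecting and has $\Edge(\one_{\mathcal F})<\eps^{\kappa'}$.
\end{enumerate}
\end{theorem}

We need to know how much relative entropy contracts on passing to a random subset. Estimates of this type are well known, see~\cite{CGM,BC}. We include a proof of the version that we use.

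\begin{lemma}\label{lem:down}
Let $1\le j\le m<N$, and let $U$ be a random $m$-subset of an $N$-set, with any law. Let $D_j$ be the relative entropy of a uniformly chosen $j$-subset of $U$ with respect to the uniform distribution on $j$-sets. Then
\[
D_j\le\frac{H_N-H_{N-j}}{H_N-H_{N-m}}\,D_m\;.
\]
\end{lemma}

\begin{proof}
List $U$ in a uniformly random order $e_1,\dots,e_m$, and write $\Ent$ for Shannon entropy. Then $D_j=\sum_{i\le j}\delta_i$, where $\delta_i=\log(N-i+1)-\Ent(e_i|e_{<i})$.

Fix $i<m$, put $M=N-i+1$, and condition on $e_{<i}$. The elements $e_i$ and $e_{i+1}$ are distinct, and they have the same law $q$ on an $M$-set. Let $\delta=\log M-\Ent(q)$. Jensen's inequality gives $\sum_eq(e)^2\ge e^\delta/M$. Two independent samples from $q$ are distinct with probability $1-\sum_eq(e)^2$, so data processing gives $I(e_i;e_{i+1})\ge-\log(1-e^\delta/M)$. Hence
\[
\log(M-1)-\Ent(e_{i+1}|e_i)\ge\delta+\log\frac{M-1}{M-e^\delta}\ge\delta+\frac{e^\delta-1}{M-1}\ge\frac M{M-1}\,\delta\;.
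\]
Averaging over $e_{<i}$ shows that the numbers $(N-i+1)\delta_i$ are nondecreasing in $i$. So their average over $i\le j$, with weights $1/(N-i+1)$, is at most their average over $i\le m$. This is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kneser}]
Put $m=n-2k$ and $j=\lfloor m/2\rfloor\ge1$. Consider the triples $(x,z,y)$ in which $|x|=|y|=k$, $|z|=k+j$, $x\subseteq z$ and $y\cap z=\emptyset$. In this proof all divergences are taken with respect to the uniform distribution on these triples. Under that distribution $x$ and $y$ are independent given $z$.

Fix any distribution on disjoint pairs. Among all distributions on disjoint pairs with the same marginals, let $(X,Y)$ have the least divergence $\Delta$. Form $Z$ by adding to $X$ a uniformly random $j$-subset of $U=[n]\setminus(X\cup Y)$. Then draw $Y'$ from the conditional law of $Y$ given $Z$, independently of $X$ given $Z$. The sets $X$ and $Y'$ are disjoint and have the required marginals. By minimality,
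\[
\Delta\le D(X,Z,Y')=D(Z)+D(X|Z)+D(Y|Z)\le D(X,Z)+D(Y,Z)\;.
\]
Given $X$, the set $U$ is an $m$-subset of an $(n-k)$-set, it determines $Y$, and $Z\setminus X$ is a random $j$-subset of it. Given $Y$, the set $U$ determines $X$, and $\overline Z\setminus Y$ is a random $(m-j)$-subset of it. So Lemma~\ref{lem:down} gives $D(Z|X)\le\eta_1D(Y|X)$ and $D(Z|Y)\le\eta_2D(X|Y)$, where
\[
\eta_1=\frac{H_{n-k}-H_{\lceil n/2\rceil}}{H_{n-k}-H_k}\;,\qquad
\eta_2=\frac{H_{n-k}-H_{\lfloor n/2\rfloor}}{H_{n-k}-H_k}\;.
\]
With $\eta=\eta_1+\eta_2$, we conclude that
\[
(1-\eta)\Delta\le(1-\eta_1)D(X)+(1-\eta_2)D(Y)\;.
\]
The coefficient on the left is positive, because
\begin{equation}\label{eq:oneminuseta}
1-\eta=\frac{\sum_{i=1}^j\big(\frac1{k+i}-\frac1{k+m-j+i}\big)}{\sum_{i=1}^m\frac1{k+i}}\ge\frac{m-j}{n}\cdot\frac jm\ge\frac{2m}{9n}\;.
\end{equation}
So Claim~\ref{clm:matching} applies with $c_i=(1-\eta_i)/(1-\eta)\ge1$. The sum of these two constants is $1+1/(1-\eta)=\kappa(n,k)$. This proves the main inequality.

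The bound in (1) follows from~\eqref{eq:oneminuseta}. As $k/n\to0$, the numerators of $\eta_1$ and $\eta_2$ stay bounded and their denominator tends to infinity, so $\kappa(n,k)\to2$. Item (2) follows from $H_s-H_{s'}=\log(s/s')+o(1)$ as $s,s'\to\infty$.

For (3), fix $t$ and let $\mathcal F$ consist of the $k$-sets with exactly $t$ elements in $[2t]$. This family induces a regular graph of positive degree, so an intersecting subfamily contains at most half of it. As $n\to\infty$,
\[
\frac{|\mathcal F|}{\binom nk}\to\binom{2t}t\big(p(1-p)\big)^t,\qquad\Edge(\one_{\mathcal F})\to\binom{2t}tp^{2t}\;.
\]
Hence for large $n$ the family is $\eps_t$-far from intersecting, where $\eps_t=\frac13\binom{2t}t(p(1-p))^t$. As $t\to\infty$ we have $\eps_t\to0$ and $\log\big(\binom{2t}tp^{2t}\big)/\log\eps_t\to\kappa(p)$.
\end{proof}

The same example bounds the exponent of Theorem~\ref{thm:main} from below. For the chain on $\{0,1\}$ with $\nu(0,1)=\nu(1,0)=p$ and $\nu(0,0)=1-2p$, the middle layer of $\{0,1\}^{2t}$ shows that $C\ge\kappa(p)$. This tends to infinity as $p\to1/2$. For $K_3$, the words of length $2t$ with exactly $t$ zeros show that $C\ge\kappa(1/3)=6.88\ldots$. We do not know whether this is the best exponent for $K_3^n$.

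%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Proofs of Lemmas~\ref{lem:gap} and~\ref{lem:cont}}

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
We have $d(\omega)\le2D(\omega\|\nu)\le2\|\omega/\nu-1\|^2_{L^2(\nu)}\le C|\omega-\nu|^2$. For the lower bound, consider the linear map on $\R^E$
\[
\Psi(\omega)=\big(\omega(a,b)-\omega_1(a)\nu(b|a),\;\omega(a,b)-\omega_2(b)\nu(a|b)\big)_{(a,b)\in E}\;.
\]
For $\omega\in\Omega$, Pinsker's inequality gives $d(\omega)\ge\frac12|\Psi(\omega)|^2$. If $\Psi(\omega)=0$, then $\omega/\nu$ is both a function of $a$ and a function of $b$, so it is constant by connectivity. Thus $\Psi(\nu)=0$, and $\Psi$ is injective on vectors of sum zero. Hence $|\Psi(\omega)|=|\Psi(\omega-\nu)|\ge c|\omega-\nu|$.

These two bounds give $D(\omega\|\nu)\le Cd(\omega)$, which is the second assertion for $n=1$. For general $n$, let $\omega^i$ be the law of $(X_i,Y_i)$ given $(X_{<i},Y_{<i})$. Then $D(X,Y)=\sum_i\E D(\omega^i\|\nu)$. By~\eqref{eq:cond} we have $D(X)\le\sum_iD(X_i|X_{<i},Y_{<i})$. Subtracting, $D(Y|X)\ge\sum_i\E\,d_1(\omega^i)$, and likewise $D(X|Y)\ge\sum_i\E\,d_2(\omega^i)$. Now apply the case $n=1$ to each $\omega^i$.
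\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cont}]
Let $\phi=D(\cdot\|r)$. Choose $s>0$ so that all distributions within distance $2s$ of $r$ have full support. If $q$ and $q'$ are both this close to $r$, then Taylor's theorem and $\nabla\phi(r)=0$ give
\[
\phi(q)\le\phi(q')+C|q'-r|\,|q-q'|+C|q-q'|^2\;,
\]
with $C$ depending on $r$. Since $|q'-r|^2\le2\phi(q')$, the AM--GM inequality settles this case.

If $|q'-r|\ge s$, then $\phi(q')\ge s^2/2$. By uniform continuity there is an $s'\in(0,s]$ such that $\phi(q)\le(1+\eps)\phi(q')$ for all such $q'$ and all $q$ with $|q-q'|\le s'$. Every remaining pair has $|q-q'|>s'$, and for these it is enough that $\phi$ is bounded.
\end{proof}

\end{document}
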